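\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1}. \textit{#2}\par}

\title[Eigenvalue fluctuations by a first moment bound]
{Eigenvalue fluctuations for random regular graphs\\ by a first moment bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear eigenvalue statistics of a random regular graph have Poissonian
fluctuations when the degree is fixed and Gaussian fluctuations when it grows
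slowly. We give a short, self-contained proof of this result, the main theorem
of Johnson's thesis, in the permutation and uniform models. One bound on the
expected number of walks, valid at every length, replaces Stein's method,
Friedman's theorem and contiguity. For fixed degree, the test function need
only be analytic in a Bernstein ellipse that contains the trivial eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{How much must one know about the spectrum?}
Let $A$ be the adjacency matrix of a random $d$-regular graph on $n$ vertices.
Write $q=d-1$, and let $\lambda_1\geq\cdots\geq\lambda_n$ be the eigenvalues
of $A/\sqrt q$. McKay \cite{McK} found the first-order behavior of
$\sum_i f(\lambda_i)$. Its fluctuations were found by Dumitriu, Johnson, Pal
and Paquette \cite{DJPP} in the permutation model and by Johnson \cite{Joh} in
the uniform model. Johnson's thesis \cite{Thesis} treats the two together.
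With $d$ fixed, the limit is a weighted sum of Poisson variables
\cite[Theorem~3.1]{Thesis}. With $d$ growing slowly it is Gaussian, as for
Wigner matrices \cite[Theorem~3.5]{Thesis}.

The proof in \cite{Thesis} cuts the Chebyshev series of $f$ after about
$\log n/\log q$ terms. The terms that are kept count closed walks. Their
number grows with $n$, so they call for a Poisson approximation with a rate,
which is obtained by a different form of Stein's method in each model. To
discard the other terms, one shows that no nontrivial eigenvalue lies far from
$[-2,2]$. For fixed $d$ this is Friedman's theorem \cite{Fri}, carried to the
uniform model by contiguity. Paquette \cite[Chapter~3]{Paq} has improved
results for the permutation model; we have not compared our hypotheses with
his. The recent mesoscopic limit theorem of Lee \cite{Lee} again relies on the
Poisson approximation of \cite{Joh}.

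\subsection{Counting coincidences in random regular graphs}
Our observation is that the discarded terms also count walks, and that a crude
estimate of these counts suffices. The number $W_k$ of cyclically
non-backtracking walks of length $k$ satisfies
\[
  \E W_k=O(k^2q^k)\quad\text{for \emph{all} $k$, uniformly in $n$.}
\]
For fixed $d$ this dominates the whole Chebyshev series. We can then pass to
the limit term by term, with no rate of convergence and no information on the
location of the eigenvalues.

The tools are classical. Revealing a graph along a walk and counting the
returns to visited vertices is the method of Broder and Shamir \cite{BS}.
Dozier and Sapir \cite{DS} and Nagata and Suzuki \cite{NS} use it for
non-backtracking walks, and Lemma~\ref{lem:excess} is a version for several
walks at once. The Poisson limit of cycle counts is due to Bollob\'as
\cite{Bol} and Wormald \cite{Wor}; a moment proof for the permutation model is
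in \cite{DJPP}. The trace identity is that of Ihara and Bass \cite{Iha,Bas},
and its extension to holomorphic functions is studied in \cite{GLL}. Combining
a uniform bound with the limits of finitely many traces is also the strategy
of \cite{CLZ} for characteristic polynomials of regular digraphs. For growing
degree we use one switching in the manner of McKay \cite{McK2}; see \cite{GO}
for much sharper estimates of that kind. We prove everything that we need from
these sources.

\subsection{The results of this paper}
For $k\geq1$, define polynomials $\Phi_k$ and $\Gamma_k$ by
\[
  \Phi_k(z+z^{-1})=z^k+z^{-k},\qquad \Gamma_k=\Phi_k+\gamma_k,\qquad
  \gamma_k=(d-2)q^{-k/2}\one\{\text{$k$ even}\},
\]
and put $\Gamma_0=1$. Thus $\Phi_k(x)=2T_k(x/2)$ and $0\leq\gamma_k\leq1$. For
$\rho>1$, let $E_\rho$ be the open region bounded by the ellipse
$\{z+z^{-1}\colon\abs z=\rho\}$.

In the permutation model, let $2k\theta_k$ be the number of cyclically reduced
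words of length $k$ in $d/2$ letters and their inverses. In the uniform model,
let $\theta_1=\theta_2=0$ and $\theta_k=q^k/2k$ for $k\geq3$. Take independent
Poisson variables $Z_k$ with means $\theta_k$, and set
\[
  W_k^{(\infty)}=\sum_{j\mid k}2jZ_j,\qquad \mu_k=\E W_k^{(\infty)}.
\]
Since $2j\theta_j\leq dq^{j-1}\leq\frac32q^j$, we have $\theta_k\leq q^k$ and
$\mu_k\leq3q^k$.

\begin{thm}\label{thm:fixed}
Fix $d\geq3$, and consider the permutation or the uniform model. Let $f$ be
analytic on $E_\rho$ for some $\rho>\sqrt q$. Then
$f=\sum_{k\geq0}a_k\Gamma_k$ on $E_\rho$, and as $n\to\infty$,
\[
  \sum_{i=1}^nf(\lambda_i)-na_0\longrightarrow
  Y_f=\sum_{k=1}^\infty a_kq^{-k/2}W_k^{(\infty)}\qquad\text{in law.}
\]
The series converges absolutely almost surely, and $Y_f$ is infinitely
divisible.
\end{thm}

This contains \cite[Theorem~3.1]{Thesis}. It lowers the exponents $1$
(permutation model) and $3/2$ (uniform model) in that theorem to $1/2$, which
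is optimal; see Remark~\ref{rmk:ellipse}. The proof occupies
Sections~\ref{sec:cycles} and~\ref{sec:fixed}. In Section~\ref{sec:grows}, the
same lemmas give the Gaussian limit for growing degree. We neither use nor
reprove the other results of \cite{Thesis}, on total variation rates and on
the Gaussian free field.

We take two textbook facts about convergence in law for granted. The first is
the method of moments: if all joint moments of a sequence of random vectors
converge to those of a vector with independent Poisson or normal coordinates,
then the vectors converge in law. The second is the \emph{truncation
principle} \cite[Theorem~3.2]{Bil}: if $S_{n,K}\to S^{(K)}$ in law for each
$K$, if $S^{(K)}\to S$ in law, and if
$\lim_K\limsup_n\E\abs{S_n-S_{n,K}}=0$, then $S_n\to S$ in law.

\subsection{Models of random regular graphs}
Attach $d$ labeled half-edges to each of $n$ vertices, with $nd$ even. A
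perfect matching $\sigma$ of the half-edges defines a $d$-regular multigraph
whose edges are the pairs of $\sigma$. We write $\sigma(e)$ for the partner of
$e$. The entry $A_{uv}$ is the number of half-edges at $u$ with partner at
$v$, so a loop contributes $2$.

In the \emph{permutation model}, $d$ is even and $\pi_1,\ldots,\pi_{d/2}$ are
independent uniform permutations of the vertices. The labels are the $d$
symbols $\pi_i^{\pm1}$, and $\sigma$ pairs $(v,s)$ with $(s(v),s^{-1})$. In
the \emph{pairing model}, $\sigma$ is uniform; here we put $\theta_k=q^k/2k$
for all $k\geq1$. The \emph{uniform model} is the pairing model conditioned on
the graph being simple. Each simple graph comes from $(d!)^n$ matchings, so
this is the uniform law on simple $d$-regular graphs.

A \emph{non-backtracking walk} of length $k$ is a sequence of half-edges
$e_1,\ldots,e_k$ in which $e_{i+1}$ and $\sigma(e_i)$ are distinct half-edges
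at the same vertex for each $i<k$. It is \emph{cyclically non-backtracking} if
this also holds for $e_1$ and $\sigma(e_k)$. We write $W_k$ for the number of
such walks. A \emph{cycle} is a connected $2$-regular subgraph, and $C_k$ is
the number of cycles with $k$ edges. In particular $C_1$ counts loops and
$C_2$ counts pairs of parallel edges.

\section{Walks and cycle counts in random regular graphs}\label{sec:cycles}

Throughout, $3\leq d\leq n^{o(1)}$ and $n$ is large. How large never depends
on the lengths of the walks considered. We write
$[x]_j=x(x-1)\cdots(x-j+1)$.

Call a set $M$ of disjoint pairs of half-edges \emph{admissible} if it obeys
the rule of the model. In the permutation model, paired labels must be inverse
to each other. In the uniform model, $M$ must form no loops or parallel edges.
In the pairing model there is no rule. Let $N=n$ in the permutation model and
$N=nd$ otherwise. All we use about $\sigma$ is the following estimate: if
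$M\cup\{p\}$ is admissible, $p\notin M$ and $\abs M\leq\sqrt n$, then
\begin{equation}\label{eq:edge}
  \P[p\in\sigma\mid M\subseteq\sigma]
  =\frac1N\Bigl(1+O\Bigl(\frac{\abs M+d}{n}\Bigr)\Bigr).
\end{equation}
In the permutation model this probability is $1/(n-i)$ for some
$i\leq\abs M$, and in the pairing model it is $1/(nd-2\abs M-1)$. These two
cases suffice for Theorem~\ref{thm:fixed}. The results of this section extend
to the uniform model once \eqref{eq:edge} is checked there, which we do in
Lemma~\ref{lem:switch}.

A half-edge $e$ not covered by $M$ has at most $N/n$ admissible partners at
any vertex $v$. Hence \eqref{eq:edge} gives
\begin{equation}\label{eq:hit}
  \P[\text{$\sigma(e)$ is at $v$}\mid M\subseteq\sigma]\leq 2/n.
\end{equation}

The \emph{excess} of a graph is its number of edges minus its number of
vertices. The \emph{union} of some walks is the graph formed by the vertices
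and edges they traverse.

\begin{lem}\label{lem:excess}
Let $k_1,\ldots,k_m$ be positive integers with sum $\ell$, and let
$x\in\{0,1\}$. The expected number of $m$-tuples of non-backtracking walks of
lengths $k_1,\ldots,k_m$ whose union has excess at least $x$ is at most
$(12\ell^2)^{m+x}q^\ell n^{-x}$.
\end{lem}

\begin{proof}
Every $d$-regular graph has exactly $(nd/q)^mq^\ell\leq(3n/2)^mq^\ell$ tuples
of non-backtracking walks of these lengths. It is therefore enough to show
that a uniformly chosen tuple has excess at least $x$ with probability at most
$(8\ell^2/n)^{m+x}$. This is trivial if $\ell>\sqrt n$, so assume
$\ell\leq\sqrt n$.

Generate the walks one after another, in $m+\ell\leq2\ell$ moves. A move is
either a \emph{start} at a uniform vertex, or a \emph{step}, in which we pick
uniformly among the permitted half-edges at the current vertex and reveal its
partner. At each stage, the history tells us nothing about $\sigma$ except
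that it contains the edges traversed so far.

Call a move a \emph{coincidence} if it is a start at a visited vertex, or a
step along a new edge to a visited vertex. A start lowers the excess by one,
unless it is a coincidence, when it changes nothing. A step leaves the excess
unchanged, unless it is a coincidence, when it raises it by one. So the final
excess is the number of coincidences minus $m$.

At most $2\ell$ vertices are ever visited. By \eqref{eq:hit}, each move is a
coincidence with probability at most $4\ell/n$, given the history. The
probability of at least $m+x$ coincidences is thus at most
$(2\ell)^{m+x}(4\ell/n)^{m+x}$.
\end{proof}

A graph of minimum degree at least $2$ has nonnegative excess, and the excess
is zero only if the graph is a disjoint union of cycles. The graph traced by a
cyclically non-backtracking walk is connected and has minimum degree at least
$2$. So either it has excess at least $1$, or the walk runs repeatedly around
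a cycle. A $j$-cycle carries $2j$ such walks of length $k$ if $j\mid k$, and
none otherwise. Lemma~\ref{lem:excess} with $m=1$ now gives, for every
$k\geq1$,
\begin{gather}
  \E W_k\leq12k^2q^k,\label{eq:dom}\\
  W_k=\sum_{j\mid k}2jC_j+B_k,\qquad\text{where $B_k\geq0$ and
  $\E B_k\leq144k^4q^k/n$.}\label{eq:bad}
\end{gather}

The same lemma shows that the cycle counts have nearly Poisson moments.

\begin{lem}\label{lem:moments}
Let $m_1,m_2,\ldots$ be nonnegative integers with finite sum $m\geq1$, and let
$\ell=\sum_jjm_j$. If $\ell^2d\leq n$, then
\[
  \E\prod_j[C_j]_{m_j}=\prod_j\theta_j^{m_j}
  +O_m\bigl(\ell^{2m+2}q^{\ell+1}/n\bigr).
\]
\end{lem}

\begin{proof}
The product on the left counts $m$-tuples of distinct cycles of prescribed
lengths. If two of the cycles share a vertex, the union has excess at least
$1$. By Lemma~\ref{lem:excess}, such tuples contribute
$O_m(\ell^{2m+2}q^\ell/n)$.

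Now we count vertex-disjoint tuples. A $j$-cycle is described in $2j$ ways by
listing its vertices in order, together with the two distinct labels by which
it enters and leaves each one. For a given list of vertices, the admissible
labelings in the permutation model correspond to cyclically reduced words. In
the other models there are $(dq)^j$ of them, except that there are none in the
uniform model when $j\leq2$. In all cases their number is
$2j\theta_j(N/n)^j$. Hence there are
$[n]_\ell(N/n)^\ell\prod_j\theta_j^{m_j}$ admissible vertex-disjoint tuples.
By \eqref{eq:edge}, each is present with probability
$N^{-\ell}(1+O(\ell^2d/n))$. They contribute
$(1+O(\ell^2d/n))\prod_j\theta_j^{m_j}$, and
$\prod_j\theta_j^{m_j}\leq q^\ell$.
\end{proof}

\section{Fluctuations of linear eigenvalue statistics: fixed degree}
\label{sec:fixed}

We first connect walks with eigenvalues.

\begin{lem}[Ihara--Bass]\label{lem:trace}
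For every $d$-regular multigraph and every $k\geq1$,
\[
  \sum_{i=1}^n\Gamma_k(\lambda_i)=q^{-k/2}W_k.
\]
\end{lem}

\begin{proof}
Let $J$ be the permutation matrix of $\sigma$, and let $S$ be the $nd\times n$
incidence matrix of half-edges and vertices. Then $J^2=I$, $S^TS=dI$ and
$S^TJS=A$. Also $W_k=\tr R^k$ for $R=J(SS^T-I)$. For small $u$, we have
$\det(I+uJ)=(1-u^2)^{nd/2}$ and $(I+uJ)^{-1}J=(J-uI)/(1-u^2)$. The identity
$\det(I-XY)=\det(I-YX)$ then gives
\begin{align*}
  \det(I-uR)&=\det(I+uJ)\det\bigl(I-uS^T(I+uJ)^{-1}JS\bigr)\\
  &=(1-u^2)^{n(d-2)/2}\det(I-uA+qu^2I).
\end{align*}
With $\lambda_i=z_i+z_i^{-1}$, the last determinant is
$\prod_i(1-u\sqrt q\,z_i)(1-u\sqrt q\,z_i^{-1})$. Take $-\log$ of both sides
and compare coefficients of $u^k/k$ to get
$W_k=n(d-2)\one\{\text{$k$ even}\}+q^{k/2}\sum_i\Phi_k(\lambda_i)$.
\end{proof}

For the graph with one vertex, $W_k$ counts cyclically reduced words and
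$\lambda_1=\sqrt q+1/\sqrt q$. So the lemma also shows that
$2k\theta_k=q^k+1+(d-2)\one\{\text{$k$ even}\}$ in the permutation model.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We expand the statistic exactly and take the limit term by term.

\step{1}{The expansion.}
The function $f(z+z^{-1})$ is analytic on $1/\rho<\abs z<\rho$ and invariant
under $z\mapsto1/z$. Its Laurent series gives
\begin{equation}\label{eq:cheb}
  f=b+\sum_{k\geq1}a_k\Phi_k\ \text{ on $E_\rho$},\qquad
  \sum_{k\geq1}\abs{a_k}s^k<\infty\ \text{ for $0<s<\rho$.}
\end{equation}
Putting $a_0=b-\sum_{k\geq1}a_k\gamma_k$, we get $f=\sum_{k\geq0}a_k\Gamma_k$.
Every eigenvalue satisfies $\abs{\lambda_i}\leq d/\sqrt q=\sqrt q+1/\sqrt q$,
and so lies in $E_\rho$. By Lemma~\ref{lem:trace},
\begin{equation}\label{eq:exact}
  \sum_{i=1}^nf(\lambda_i)-na_0=\sum_{k=1}^\infty a_kq^{-k/2}W_k.
\end{equation}

\step{2}{Finitely many terms.}
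Fix $K\geq2$. In the permutation and pairing models, Lemma~\ref{lem:moments}
and the method of moments show that $(C_1,\ldots,C_K)\to(Z_1,\ldots,Z_K)$ in
law. The uniform model is the pairing model conditioned on $C_1=C_2=0$, an
event whose probability therefore tends to $e^{-q/2-q^2/4}>0$. The
conditioning replaces $Z_1$ and $Z_2$ by zero in the limit, and it preserves
\eqref{eq:dom} and \eqref{eq:bad} up to a constant factor. By \eqref{eq:bad},
in every model
\[
  (W_1,\ldots,W_K)\longrightarrow
  \bigl(W_1^{(\infty)},\ldots,W_K^{(\infty)}\bigr)\qquad\text{in law.}
\]

\step{3}{The remaining terms.}
By \eqref{eq:dom}, there is a constant $c_d$ such that for all large $n$ and
all $K$,
\[
  \E\sum_{k>K}\abs{a_k}q^{-k/2}W_k\leq c_d\sum_{k>K}k^2q^{k/2}\abs{a_k}.
\]
The right side tends to zero as $K\to\infty$, by \eqref{eq:cheb} and
$\rho>\sqrt q$. Likewise $\mu_k\leq3q^k$ shows that the series for $Y_f$
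converges absolutely, almost surely. The truncation principle now shows that
\eqref{eq:exact} converges in law to $Y_f$. Each partial sum of $Y_f$ is a
linear combination of independent Poisson variables, so it is infinitely
divisible, and hence so is the limit.
\end{proof}

\begin{rmk}\label{rmk:ellipse}
In \cite[Theorem~3.1]{Thesis}, $f$ is bounded and analytic inside an ellipse
with semiaxes $t\pm1/(4t)$, where $t>q$ in the permutation model and
$t>q^{3/2}$ in the uniform model. For every integer $q\geq2$ we have
$\sqrt q\pm1/\sqrt q<q\pm1/(4q)$. That ellipse therefore contains $E_\rho$ for
some $\rho>\sqrt q$, and Theorem~\ref{thm:fixed} applies.

One cannot take $\rho=\sqrt q$. The function
$-\log(1-x/\sqrt q+1/q)$ is analytic on $E_{\sqrt q}$ and has
$a_k=q^{-k/2}/k$. It is infinite at $\lambda_1$, and
$Y_f\geq\sum_k2q^{-k}Z_k=\infty$ almost surely.
\end{rmk}

\section{Fluctuations of linear eigenvalue statistics: growing degree}
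\label{sec:grows}

\subsection{Statements}
Let $d=d_n\to\infty$, in the permutation or the uniform model. Let $f$ be
entire and real on the real line, so that \eqref{eq:cheb} holds for every
$\rho$. Fix $0<\beta<1$, and for $s\leq\infty$ define
\[
  r=r_n=\Bigl\lfloor\frac{\beta\log n}{\log q}\Bigr\rfloor,\qquad
  f_s=b+\sum_{k=1}^sa_k\Phi_k,\qquad
  \nu_s=nb+\sum_{k=1}^sa_k\bigl(q^{-k/2}\mu_k-n\gamma_k\bigr).
\]
The constant $\nu_r$ is the centering $m_f(n)$ of \cite{Thesis}. Let
$\mathcal N_f$ be the centered normal law with variance
$\sum_{k\geq k_0}2ka_k^2$, where $k_0=1$ in the permutation model and $k_0=3$
in the uniform model.

\begin{thm}\label{thm:grows}
Suppose that $d_n\to\infty$ and $d_n=n^{o(1)}$.
\begin{enumerate}[(a)]
\item $\sum_if_r(\lambda_i)-\nu_r$ converges in law to $\mathcal N_f$.
\item If $\sum_{k>r}k^2q^{k/2}\abs{a_k}\to0$, then so does
  $\sum_if(\lambda_i)-\nu_\infty$.
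\end{enumerate}
\end{thm}

\begin{cor}\label{cor:grows}
Let $d_n\to\infty$, $\alpha>1$, $1/\alpha<\beta<1$ and $c\geq2$. Suppose that
\[
  \sup_{\abs x\leq c}\abs{f(x)-f_k(x)}\leq Le^{-\alpha kh(k)}
  \qquad(k\geq1)
\]
for a constant $L$ and a real function $h$ with $h(r_n)\geq\log(d_n-1)$ for
all large $n$. Then $\sum_if(\lambda_i)-\nu_r$ converges in law to
$\mathcal N_f$ in each of the following cases:
\begin{enumerate}[(A)]
\item $\P[\max_{i\geq2}\abs{\lambda_i}\leq c]\to1$ and
  $(f-f_r)(d/\sqrt q)\to0$;
\item $d_n$ is nondecreasing.
\end{enumerate}
\end{cor}

Case (A) is \cite[Theorem~3.5]{Thesis}, with a necessary correction to the
range of $\beta$ that we explain in Remark~\ref{rmk:beta}. The statement there
takes $c$ to be the constant from a second eigenvalue bound, so that the first
condition in (A) is built into it. It also asks for $\alpha>3/2$ in the
uniform model. Case (B) shows that for monotone degrees one can take $c=2$ and
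do without any eigenvalue bound.

\subsection{Edge probabilities in the uniform model}
When $d$ grows, conditioning on simplicity no longer costs a bounded factor,
so we verify \eqref{eq:edge} directly.

\begin{lem}\label{lem:switch}
Estimate \eqref{eq:edge} holds in the uniform model.
\end{lem}

\begin{proof}
Let $p=\{e,e'\}$, with $e$ at $u$ and $e'$ at $v$, and for now allow
$j=\abs M\leq2\sqrt n$. Let $\Omega$ be the set of perfect matchings that
contain $M$ and give a simple graph, and suppose that it is nonempty. Let
$\Omega'\subseteq\Omega$ consist of those containing $p$. For
$\sigma\in\Omega\setminus\Omega'$, form $T\sigma$ by pairing $e$ with $e'$ and
$\sigma(e)$ with $\sigma(e')$. Let $\Omega''$ be the set of those $\sigma$ for
which $T\sigma\in\Omega'$.

A preimage of $\tau\in\Omega'$ is obtained by choosing an ordered pair
$(g,g')$ of $\tau$ outside $M\cup\{p\}$, and then pairing $e$ with $g$ and
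$e'$ with $g'$. There are $nd-2j-2$ choices. The result is simple if neither
$g$ nor $g'$ is at a neighbor of $u$ or $v$ in $\tau$; note that these
neighbors include $u$ and $v$. This rules out at most $4d^2$ choices, so
\begin{equation}\label{eq:switch}
  (nd-2j-2-4d^2)\abs{\Omega'}\leq\abs{\Omega''}\leq nd\,\abs{\Omega'}.
\end{equation}
As $\Omega''\subseteq\Omega$, this proves the upper bound in \eqref{eq:edge},
and hence \eqref{eq:hit}, for $\abs M\leq2\sqrt n$.

Now let $j\leq\sqrt n$ and take $\sigma$ uniform in $\Omega$. Let $x$ and $y$
be the vertices of $\sigma(e)$ and $\sigma(e')$. Then $\sigma\in\Omega''$
provided that $u,v$ are nonadjacent and $x,y$ are distinct and nonadjacent.
Reveal the remaining pairs at $u$ and then those at $x$, at most $2d$ in all.
By \eqref{eq:hit}, with probability at least $1-4d/n$ none of them reaches
$v$. In that case $e'$ is still uncovered, and $u,v$ are nonadjacent because
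$M$ does not join them. Next reveal $\sigma(e')$. The chance that $y$ is $x$
or a neighbor of $x$ is at most $2(d+1)/n$. Thus
$\abs{\Omega''}\geq(1-7d/n)\abs\Omega$, and \eqref{eq:switch} gives the lower
bound in \eqref{eq:edge}. In particular $\Omega'$ is nonempty. By induction on
$j$, this justifies the assumption that $\Omega$ is nonempty for every
admissible $M$ with $\abs M\leq\sqrt n$.
\end{proof}

\subsection{Proof of the Gaussian limit}

\begin{proof}[Proof of Theorem~\ref{thm:grows}]
All of Section~\ref{sec:cycles} now applies to both models. Note that
$r\to\infty$, and put
\[
  X_k=q^{-k/2}(W_k-\mu_k),\qquad \xi_k=2kq^{-k/2}(C_k-\theta_k).
\]
By Lemma~\ref{lem:trace},
$\sum_if_s(\lambda_i)-\nu_s=\sum_{k=1}^sa_kX_k$ for every $s\leq\infty$.

\step{1}{Bounds for $k\leq r$.}
For $j\leq r$ we have $q^j\leq n^\beta$ and $j\leq\log_2n$. So
Lemma~\ref{lem:moments} gives, uniformly in $j\leq r$,
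\[
  \E(C_j-\theta_j)^2=\E[C_j]_2+(1-2\theta_j)\E C_j+\theta_j^2
  =\theta_j+O\bigl(j^6q^{2j+1}/n\bigr)=O(q^j).
\]
A proper divisor of $k$ is at most $k/2$. Hence by \eqref{eq:bad}, uniformly
in $k\leq r$,
\begin{equation}\label{eq:L1}
  \E\abs{X_k-\xi_k}=O\bigl(k^2q^{-k/4}+k^4q^{k/2}/n\bigr)
  =O\bigl(k^4q^{-k/4}\bigr),\qquad \E\abs{X_k}=O(k).
\end{equation}

\step{2}{Finitely many terms.}
Fix $K$, and let $\zeta_k=2kq^{-k/2}(Z_k-\theta_k)$. A fixed monomial in
$\xi_1,\ldots,\xi_K$ is a linear combination of boundedly many products
$\prod_j[C_j]_{m_j}$, with coefficients of size at most $q^{O(1)}=n^{o(1)}$.
Since $\E\prod_j[Z_j]_{m_j}=\prod_j\theta_j^{m_j}$, Lemma~\ref{lem:moments}
shows that its mean is within $n^{-1+o(1)}$ of the mean of the same monomial
in $\zeta_1,\ldots,\zeta_K$.

The $\zeta_k$ are independent and centered, and they vanish for $k<k_0$. For
$k\geq k_0$ and $i\geq2$, the $i$th cumulant of $\zeta_k$ is
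$(2k)^iq^{-ik/2}\theta_k$. As $2k\theta_k\sim q^k$, this tends to $2k$ if
$i=2$ and to zero otherwise. By the method of moments and \eqref{eq:L1},
$\sum_{k\leq K}a_kX_k$ converges in law to a centered normal variable with
variance $\sum_{k=k_0}^K2ka_k^2$.

\step{3}{The remaining terms.}
By \eqref{eq:L1}, $\E\sum_{K<k\leq r}\abs{a_kX_k}=O(\sum_{k>K}k\abs{a_k})$, so
the truncation principle proves (a). By \eqref{eq:dom} and $\mu_k\leq3q^k$, we
have $\E\sum_{k>r}\abs{a_kX_k}\leq15\sum_{k>r}k^2q^{k/2}\abs{a_k}$, which
proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grows}]
Since $h(r_n)\to\infty$, we have $r_n\to\infty$, which means that
$d_n=n^{o(1)}$. Also $nq^{-\alpha r}=n^{1-\alpha\beta+o(1)}\to0$. In case (A),
with probability tending to one,
\[
  \sum_i\abs{(f-f_r)(\lambda_i)}\leq\abs{(f-f_r)(d/\sqrt q)}+Lnq^{-\alpha r}.
\]
The right side tends to zero, and Theorem~\ref{thm:grows}(a) finishes this
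case.

In case (B) we have $r_{n+1}\leq r_n+1$. So every $k\geq r_n$ equals $r_{n'}$
for some $n'\geq n$, and then $h(k)\geq\log(d_{n'}-1)\geq\log q$. For
$k\geq r$, it follows that
\[
  \abs{a_{k+1}}=\Bigl\lvert\frac1\pi\int_0^\pi(f-f_k)(2\cos t)
  \cos\bigl((k+1)t\bigr)\,dt\Bigr\rvert\leq Lq^{-\alpha k}.
\]
Thus the hypothesis of Theorem~\ref{thm:grows}(b) holds, and
$\abs{\nu_\infty-\nu_r}\leq\sum_{k>r}\abs{a_k}(3q^{k/2}+n)\to0$.
\end{proof}

\begin{rmk}\label{rmk:beta}
The condition printed in \cite[Theorem~3.5]{Thesis} is $\beta<1/\alpha$. The
proof there needs $n^{1-\alpha\beta}\to0$, so the reverse inequality is
evidently intended, and the statement does fail for small $\beta$. Take
$d_n=2\lfloor\log n\rfloor$, $a_k=k^{-5k}$, $\alpha=2$, $h(k)=2\log k$ and
$\beta=1/10$. The printed hypotheses hold, and so does that of
Theorem~\ref{thm:grows}(b). Hence $\sum_if(\lambda_i)-\nu_\infty$ converges in
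law. But
\[
  \nu_r-\nu_\infty=n\sum_{k>r}a_k\gamma_k+o(1)\geq n^{1-11\beta/2+o(1)}
  \longrightarrow\infty,
\]
so $\sum_if(\lambda_i)-\nu_r$ does not.
\end{rmk}

\begin{thebibliography}{DJPP13}

\bibitem[Bas92]{Bas} H.~Bass, The Ihara--Selberg zeta function of a tree
lattice, \emph{Internat. J. Math.} 3 (1992), 717--797.

\bibitem[Bil99]{Bil} P.~Billingsley, \emph{Convergence of Probability
Measures}, 2nd ed., Wiley, 1999.

\bibitem[Bol80]{Bol} B.~Bollob\'as, A probabilistic proof of an asymptotic
formula for the number of labelled regular graphs, \emph{European J. Combin.}
1 (1980), 311--316.

\bibitem[BS87]{BS} A.~Broder and E.~Shamir, On the second eigenvalue of random
regular graphs, \emph{28th Annual Symposium on Foundations of Computer
Science} (1987), 286--294.

\bibitem[CLZ22]{CLZ} S.~Coste, G.~Lambert and Y.~Zhu, The characteristic
polynomial of sums of random permutations and regular digraphs,
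arXiv:2204.00524.

\bibitem[DS22]{DS} B.~Dozier and J.~Sapir, Simple vs non-simple loops on
random regular graphs, arXiv:2209.11218.

\bibitem[DJPP13]{DJPP} I.~Dumitriu, T.~Johnson, S.~Pal and E.~Paquette,
Functional limit theorems for random regular graphs, \emph{Probab. Theory
Related Fields} 156 (2013), 921--975.

\bibitem[Fri08]{Fri} J.~Friedman, A proof of Alon's second eigenvalue
conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008).

\bibitem[GO20]{GO} P.~Gao and Y.~Ohapkin, Subgraph probability of random
graphs with specified degrees and applications to chromatic number and
connectivity, arXiv:2007.02216.

\bibitem[GLL24]{GLL} Y.~Gong, W.~Li and S.~Liu, Discrete trace formulas and
holomorphic functional calculus for the adjacency matrix of regular graphs,
arXiv:2406.17505.

\bibitem[Iha66]{Iha} Y.~Ihara, On discrete subgroups of the two by two
projective linear group over $p$-adic fields, \emph{J. Math. Soc. Japan} 18
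(1966), 219--235.

\bibitem[Joh14]{Thesis} T.~Johnson, \emph{Eigenvalue fluctuations for random
regular graphs}, PhD thesis, University of Washington, 2014, arXiv:1406.7043.

\bibitem[Joh15]{Joh} T.~Johnson, Exchangeable pairs, switchings, and random
regular graphs, \emph{Electron. J. Combin.} 22(1) (2015), P1.33.

\bibitem[Lee26]{Lee} J.~Lee, Mesoscopic eigenvalue statistics for random
regular graphs: a case study, arXiv:2611.09215.

\bibitem[McK81a]{McK} B.~D. McKay, The expected eigenvalue distribution of a
large regular graph, \emph{Linear Algebra Appl.} 40 (1981), 203--216.

\bibitem[McK81b]{McK2} B.~D. McKay, Subgraphs of random graphs with specified
degrees, \emph{Congr. Numer.} 33 (1981), 213--223.

\bibitem[NS26]{NS} N.~Nagata and R.~Suzuki, Growing-time trace fluctuations
and self-averaging form factors of Grover walks on random lifts,
arXiv:2610.36320.

\bibitem[Paq13]{Paq} E.~Paquette, \emph{Eigenvalue fluctuations of random
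matrices beyond the Gaussian universality class}, PhD thesis, University of
Washington, 2013.

\bibitem[Wor81]{Wor} N.~C. Wormald, The asymptotic distribution of short
cycles in random regular graphs, \emph{J. Combin. Theory Ser. B} 31 (1981),
168--182.

\end{thebibliography}

\end{document}
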